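# When can a time-changed Lévy process start from infinity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a Lévy process in $\mathbb R^d$ with a nonsingular resolvent, and let $X$ be $Z$ run at an arbitrary continuous rate $R>0$. We give a necessary and sufficient condition for $X$ to start from infinity, and we classify all its entrance measures at infinity. No assumption is made on moments, scaling, symmetry, the direction of the jumps or the growth of $R$. For recurrent $Z$ the condition is in general an explicit series of Wiener type, and an example shows that no integral test can replace it. The main step is a Wiener test valid for every recurrent random walk.

## 1. The problem and the results

Write $E_0e^{i\xi\cdot Z_t}=e^{-t\Psi(\xi)}$. Let $R:\mathbb R^d\to(0,\infty)$ be continuous, and put
$$f=1/R,\qquad A[s,t]=\int_s^t f(Z_u)\,du .$$
The process $X$ is $Z$ time-changed by the inverse of $t\mapsto A[0,t]$. Its lifetime is $\zeta=A[0,\infty)$.

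An **entrance measure** is a nonzero measure $N$ on càdlàg paths $(X_t)_{0<t<\zeta}$, $\zeta>0$, such that:

- the path is Markov with the semigroup of $X$;
- $|X_t|\to\infty$ as $t\downarrow0$;
- $N(1\wedge\zeta)<\infty$.

We say that $X$ **can start from infinity** if some entrance measure is a probability. Infinite entrance measures are the candidates for excursion measures at a regular boundary.

### Earlier work

- Feller [Fe] solved the problem for diffusions on the line.
- Foucart, Li and Zhou [FLZ] treated spectrally positive $Z$ not drifting to $+\infty$. Their test is $\int^\infty W/R<\infty$, where $W$ is the scale function.
- Döring and Kyprianou [DK] treated stable processes on the line. They found that $X$ can enter by oscillating between $+\infty$ and $-\infty$. Their tests for this are $\int|x|^{\alpha-1}/R<\infty$ for $1<\alpha<2$, and $\int\log|x|/R<\infty$ for the Cauchy process.
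- Baguley, Döring and Shi [BDS] have the most general results, for nonlattice $Z$ on the line and the one-sided boundary $+\infty$. It is an entrance boundary of a Feller extension exactly when the descending ladder height has finite mean and $\int^\infty\nu_+/R<\infty$, where $\nu_+$ is the ascending renewal function. Extending [Ri, Fi], they also classify the recurrent extensions that obey a generalised scaling invariance.
- Wang [W] gave a sufficient condition for the related property of strong ergodicity, for symmetric point-recurrent $Z$.

To my knowledge, oscillating entrance had not been characterised outside the stable case. Yet it is the only possible mode of entrance for a recurrent process whose two ladder heights have infinite mean. Nor do I know of a test for general Lévy processes in higher dimensions, or of a classification of their entrance measures without an invariance hypothesis.

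### Results

Let $\mathbf e$ be an independent exponential time of mean one. Let $J$ be the law of $Z_{\mathbf e}-Z_0$, and write $J\varphi(x)=E_x\varphi(Z_{\mathbf e})$.

**Standing assumption.** $J$ is not singular with respect to Lebesgue measure.

This covers the processes of [FLZ] and [DK], and every process with a nondegenerate Gaussian part or a nonsingular Lévy measure. Singular nonlattice processes, which [BDS] allow, are not treated here.

The rate enters the tests through the bounded function
$$v(x)=E_x\big[1\wedge A[0,\tau]\big],\qquad \tau=\mathbf e\wedge\inf\{t:|Z_t-Z_0|>1\}.$$
For $y\in\mathbb Z^d$ put $Q_y=y+[-\frac12,\frac12)^d$ and $w(y)=\int_{Q_y}v$. If $\inf R>0$, or if $J$ has a bounded density, then $w(y)$ can be replaced in every test by $1\wedge\int_{Q_y}dx/R$ (Section 6).

For recurrent $Z$ and $x,y\in\mathbb Z^d$, define
$$g(x,y)=\int_{|\xi|<1}\frac{(1-e^{i\xi\cdot x})(1-e^{-i\xi\cdot y})}{\Psi(\xi)}\,d\xi,\qquad \rho(y)=1+g(y,y),\qquad p(y)=\limsup_{|x|\to\infty}\frac{g(x,y)}{\rho(y)} .$$

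We cut $\mathbb Z^d\setminus\{0\}$ into blocks. Put $r_0=1$. Let $n_j$ be the largest integer $n\ge2$ such that $\rho(nx)>nr_j/2$ for some $x$ with $\rho(x)\le r_j$, and let $n_j=2$ if there is none. Set
$$r_{j+1}=n_jr_j,\qquad B_j=\{y\ne0:\ r_j\le\rho(y)<r_{j+1}\}.\tag{1.1}$$
In case (a) below, all $n_j$ and $B_j$ are finite. If $\rho$ is comparable to a regularly varying function of $|y|$ of index less than one, then $(n_j)$ is bounded and one may simply use $r_j=2^j$.

**Theorem 1.**

(a) *Let $Z$ be recurrent, with $d=2$ or $E|Z_1|^2=\infty$. Then $X$ can start from infinity if and only if*
$$\sum_{j\ge0}\int_0^1\min\Big\{1,\sum_{y\in B_j,\ p(y)>t}\rho(y)w(y)\Big\}\,dt<\infty.\tag{1.2}$$
*Every entrance measure is finite, and any two are proportional.*

(b) *Let $Z$ be recurrent, with $d=1$ and $EZ_1^2<\infty$. Then $X$ can start from infinity if and only if $\int_0^\infty xv(x)\,dx$ or $\int_{-\infty}^0|x|v(x)\,dx$ is finite. Each finite integral provides one law, and the entrance measures are the nonzero nonnegative combinations of these laws.*

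(c) *Let $Z$ be transient. Then $X$ can start from infinity if and only if $d=1$, $E|Z_1|<\infty$, and $v$ is integrable on the half-line opposite to the drift. The law is then unique.*

Put $\Theta=\{\theta\in\mathbb R^d:E_0e^{-\theta\cdot Z_1}=1\}$. Call $\theta\in\Theta$ **admissible** if
$$\int e^{\theta\cdot x}v(x)\,dx<\infty.\tag{1.3}$$
There is one exception: when $d=1$, $E|Z_1|<\infty$ and $\theta=0$, integrate only over the half-line opposite to the drift.

**Theorem 2.** *Let $Z$ be transient. Each admissible $\theta$ gives an entrance measure $N^\theta$, constructed in Section 5. The entrance measures are exactly the mixtures $\int N^\theta\lambda(d\theta)$, where $\lambda\neq0$ is carried by the admissible points and $\int N^\theta(1\wedge\zeta)\,\lambda(d\theta)<\infty$. The measure $\lambda$ is unique.*

In balanced situations the series (1.2) becomes an integral test, and it also decides entrance in the stronger sense of [FLZ]. Let $T_n$ be the time at which $X$ first enters $\{|x|\le n\}$. Call infinity an *instantaneous entrance boundary* if
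$$\lim_{n\to\infty}\liminf_{|x|\to\infty}P_x(T_n\le t)=1\quad\text{for all }t>0.$$

**Corollary 3.** *In case (a), assume one of the following:*

- *$\liminf_{|y|\to\infty}p(y)>0$, which holds for every symmetric $Z$;*
- *$\inf R>0$ and $R(x)\asymp R(-x)$.*

*Then $X$ can start from infinity if and only if $\sum_y\rho(y)w(y)<\infty$. Infinity is an instantaneous entrance boundary if and only if, in addition, $v(x)\to0$ as $|x|\to\infty$.*

Taking $\rho\asymp|y|^{\alpha-1}$ or $\rho\asymp\log|y|$ gives the tests of [DK], in the Cauchy case for $R$ bounded below. Section 6 gives a process for which no integral test exists.

**Methods and credit.** The central new estimates are Lemmas 5–7. The second-moment scheme for Wiener tests is classical; see [BPP]. We also use Nummelin's splitting [N], a decomposition in the spirit of Stone [St], and two-sided stationary processes as in [Fi, BS, BDS].

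Throughout, $c$ and $C$ denote positive constants that may change from line to line, and $\|\cdot\|$ is the supremum norm.

## 2. A Wiener test for every recurrent random walk

Let $S$ be an irreducible recurrent random walk on $\mathbb Z^d$. Call it *two-ended* if $d=1$ and its steps have finite variance $\sigma^2$, and *one-ended* otherwise. We use these facts from Spitzer [Sp, §§11–14, 28–30].

- The potential kernel $a(x)=\sum_{n\ge0}[P_0(S_n=0)-P_0(S_n=-x)]$ exists and is nonnegative and subadditive.
- The mean number of visits to $y$ before hitting $0$, starting from $x$, is
$$G(x,y)=a(x)+a(-y)-a(x-y).$$
Also $D(y):=G(y,y)=a(y)+a(-y)\to\infty$ as $|y|\to\infty$.
- In the one-ended case, as $|x|\to\infty$, the hitting distribution of each finite set converges and $a(x)-a(x-y)\to0$.
- In the two-ended case, hitting distributions converge as $x\to+\infty$ and as $x\to-\infty$, and $a(x)-a(x-y)\to\pm y/\sigma^2$ respectively.

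For $y\ne0$ we have $D(y)\ge1$. The ratio $q(x,y)=G(x,y)/D(y)$ is the probability of hitting $y$ before $0$ from $x$. Subadditivity gives
$$0\le G(x,y)\le D(x)\wedge D(y),\quad G(z-u,z)\ge D(z)-D(u),\quad |G(x+u,y)-G(x,y)|\le2D(u).\tag{2.1}$$

Fix finite sets $\{0\}=F_0\subset F_1\subset\cdots$ with union $\mathbb Z^d$. The walks started from the limiting hitting distributions of the $F_n$ are consistent under shifting to first entrance times. Their projective limit is the *walk from infinity*. In the two-ended case there is one for each end. Let $\ell_y$ be its number of visits to $y$ before it hits $0$.

In the one-ended case,
$$h(y):=P(\ell_y>0)=a(-y)/D(y),\qquad E\ell_y=h(y)D(y).$$

**Theorem 4.** *Let $w:\mathbb Z^d\to[0,\infty)$ be arbitrary.*

(a) *Let $S$ be one-ended. Let $\rho\ge1$ satisfy $\rho(0)=1$ and $C_0^{-1}D\le\rho\le C_0D$ off the origin, and define blocks by (1.1). Then $\sum w(y)\ell_y<\infty$ almost surely if and only if $\sum c_j<\infty$, where*
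$$c_j=\int_0^1\min\Big\{1,\sum_{y\in B_j,\ h(y)>t}D(y)w(y)\Big\}dt.$$

(b) *For a two-ended walk from $+\infty$, $\sum w(y)\ell_y<\infty$ almost surely if and only if $\sum_{y>0}yw(y)<\infty$.*

In (a), the $n_j$ and $B_j$ are finite because $\rho\to\infty$ and $\rho(nx)=o(n)$. Taking $w=1_F$ shows that the walk almost surely meets only finitely many points of $F$ before $0$ if and only if
$$\sum_j\max_{F\cap B_j}h<\infty.$$
In reversed time this is a question about the dual walk conditioned to avoid the origin. Compare [GPV] for the planar simple walk and [U] for half-lines.

The next three lemmas are in the setting of (a). The first shows that distant blocks are almost uncorrelated.

**Lemma 5.** *For $x\in B_i$ and $z\in B_j$, we have $q(z,x)\le2h(x)+C2^{-|i-j|}$.*

*Proof.* If $j\le i$, use $q(z,x)\le D(z)/D(x)$. Now let $j>i$, and define
$$k_{i+1}=\max\{1,\lfloor r_{i+1}/(C_0D(x))\rfloor\},\qquad k_{l+1}=2n_lk_l\quad(l>i).$$
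We claim that for all $l>i$,
$$\rho(k_lx)\le r_l,\qquad k_lD(x)\ge c\,2^{l-i}r_l,\qquad \max_{0\le k\le k_l}D(kx)\le4C_0r_l .$$
These hold for $l=i+1$. The first passes from $l$ to $l+1$ by the maximality of $n_l$, since $2n_l>n_l$. The second passes directly. For the third, divide $k$ by $k_l$ with remainder. This gives $D(kx)\le2n_lC_0r_l+4C_0r_l\le4C_0r_{l+1}$.

Fix $L$ with $2^L\ge8C_0^2$. We may assume that $l=j-L>i$, since otherwise the lemma is trivial. Then $D(kx)\le D(z)/2$ for $k\le k_l$. By (2.1) and the strong Markov property,
$$G(z-kx,x)\ge q(z-kx,z)G(z,x)\ge\tfrac12G(z,x).$$
Sum over $0\le k<k_l$. The left side telescopes, so
$$\tfrac12k_lG(z,x)\le k_la(-x)+a(z)-a(z-k_lx)\le k_la(-x)+C_0r_l .$$
Divide by $k_lD(x)/2$. ∎

The second lemma says that two points which are both hard to reach from infinity must be linked to each other.

**Lemma 6.** *For all $x,y\neq0$,*
$$\frac{G(x,y)}{D(x)}+\frac{G(y,x)}{D(y)}\ge1-h(x)-h(y).$$

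*Proof.* We may assume $x\ne y$. Put $s=x+y$ and let the starting point tend to infinity. By translation invariance, the probability of hitting $s$ before $x$ tends to $h(y)$. The probability of hitting $s$ before $y$ tends to $h(x)$.

Outside these two events, the walk hits one of $x,y$, and then hits the other before $s$. Hence
$$1-h(x)-h(y)\le P_x(y\text{ before }s)+P_y(x\text{ before }s).$$
Translating by $-s$ turns the first term into $G(-y,-x)/D(x)=G(x,y)/D(x)$. The second term is handled in the same way. ∎

**Lemma 7.** *For all $j$ and $t\ge0$, the walk from infinity hits $\{y\in B_j:h(y)\le t\}$ before $0$ with probability at most $Ct$.*

*Proof.* Call a finite set $F$ *linked* if $q(x,y)+q(y,x)\ge c$ for all $x,y\in F$. Suppose that $F$ is linked and $h\le t$ on $F$. Let $\pi(x)$ be the probability of first entering $F\cup\{0\}$ at $x\in F$. Then $h(y)=\sum_x\pi(x)q(x,y)$ for $y\in F$, so
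$$t\,\pi(F)\ge\sum_{x,y\in F}\pi(x)\pi(y)q(x,y)\ge \tfrac c2\,\pi(F)^2 .$$
Thus $\pi(F)\le2t/c$.

Put $\delta=1/(8C_0^2)$. We may assume $t\le\delta/2$. It suffices to split $\{y\in B_j:h(y)\le\delta/2\}$ into three linked sets, with $c$ independent of $j$. By Lemma 6, any subset on which $D$ varies by a bounded factor is linked. This settles the case $n_j=2$.

Let $n=n_j>2$. Choose $u$ with $\rho(u)\le r_j$ and $\rho(nu)>nr_j/2$. Put $\Delta=D(u)$, so that $\Delta\asymp r_j$. Replacing $u$ by $-u$ if necessary, we have $a(nu)\ge2\delta n\Delta$. Since $a(nu)\le(n/k)a(ku)+k\Delta$, it follows that
$$\delta k\Delta\le a(ku)\le D(ku)\le k\Delta,\qquad h(ku)\le1-\delta\qquad(1\le k\le\delta n).\tag{2.2}$$

Let $\Lambda$ be a large constant. The parts where $D<\Lambda\Delta$ and where $D>n\Delta/\Lambda$ are linked, since $D$ varies by a bounded factor on each. It remains to prove $q(z,y)\ge c$ whenever
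$$h(y),h(z)\le\delta/2,\qquad \Lambda\Delta\le D(y)\le D(z)\le n\Delta/\Lambda .$$
We go from $z$ up to a multiple of $u$, then down to a smaller multiple, then up to $y$. For the upward moves, Lemma 6 and (2.1) give
$$q(x,x')\ge\frac{\delta D(x)}{4D(x')}\quad\text{if } h(x)+h(x')\le1-\frac\delta2\ \text{ and }\ D(x)\le\frac\delta4D(x').\tag{2.3}$$

Set
$$k=\Big\lfloor\frac{\delta D(y)}{4\Delta}\Big\rfloor,\qquad m=\Big\lceil\frac{4D(z)}{\delta^2k\Delta}\Big\rceil,\qquad M=\lceil2m/\delta\rceil .$$
For $\Lambda\ge4/\delta$ we have $k\ge1$ and $Mk\Delta\le CD(z)$, with $C$ depending only on $\delta$. So $Mk\le\delta n$ if $\Lambda$ is large enough. By (2.2),
$$\sum_{i=m+1}^MG(iku,ku)\ge a(Mku)-a(mku)\ge(\delta M-m)k\Delta\ge\tfrac12\delta M\,D(ku).$$
Hence $q(iku,ku)\ge\delta/2$ for some $i\in(m,M]$. By (2.2) again,
$$\tfrac4\delta D(z)\le D(iku)\le CD(z),\qquad cD(y)\le D(ku)\le\tfrac\delta4D(y).$$
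Two applications of (2.3) now give $q(z,y)\ge q(z,iku)\,q(iku,ku)\,q(ku,y)\ge c$. ∎

**Proof of Theorem 4.** Put $\omega=Dw$ and $L_y=\ell_y/D(y)$.

(a) Suppose $\sum c_j<\infty$. Let $t_j$ be the least $t\ge0$ with $\omega(B_j\cap\{h>t\})\le1$. Then $t_j\le c_j$. By Lemma 7 and Borel–Cantelli, only finitely many of the finite sets $B_j\cap\{h\le t_j\}$ are hit before $0$. The other points of $B_j$ contribute a mean of $\sum_{B_j\cap\{h>t_j\}}\omega h\le c_j$. So $\sum w\ell<\infty$ almost surely.

Suppose $\sum c_j=\infty$. In each block, take mass from $\omega$ in order of decreasing $h$, until the total is one or the block is exhausted. This gives $\omega'\le\omega$ with $\omega'(B_j)\le1$ and $\sum_{B_j}\omega'h=c_j$. For $x\in B_i$ and $y\in B_j$, the Markov property and Lemma 5 give
$$EL_xL_y\le h(x)q(x,y)+h(y)q(y,x)\le4h(x)h(y)+C2^{-|i-j|}(h(x)+h(y)).$$
So $Y_n=\sum_{j\le n}\sum_{y\in B_j}\omega'(y)L_y$ satisfies $EY_n\to\infty$ and $EY_n^2\le4(EY_n)^2+C\,EY_n$. By the Paley–Zygmund inequality, $\sum w\ell=\infty$ with positive probability.

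(b) Here $D(y)\sim2|y|/\sigma^2$. The probability $P(\ell_y>0)=(a(-y)+y/\sigma^2)/D(y)$ tends to $1$ at $+\infty$ and to $0$ at $-\infty$.

For each large $k$ there is $n$ with $q(x,-k)\ge\frac12$ for all $x\le-n$. So the probability of hitting $(-\infty,-n]$ before $0$ is at most $2P(\ell_{-k}>0)$. Thus only finitely many negative sites are visited before $0$.

On the positive half-line, the first moment gives sufficiency. Paley–Zygmund, with $EL_xL_y\le2$, gives necessity. ∎

## 3. Averaging the clock

Add an independent Poisson process of rate one. Stopping times may refer to any filtration in which it and $Z$ jointly form a Lévy process. For bounded Borel $\varphi\ge0$, write
$$\varphi_r(x)=\int_{|z-x|_\infty\le r}\varphi(z)\,dz.$$

The convolution square of a nonsingular measure dominates a multiple of Lebesgue measure on some ball. Its higher powers therefore do so on arbitrarily large cubes.

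Let $J'$ be the analogue of $J$ for an exponential time of rate two. It is equivalent to $J$, and $J=\sum_{k\ge1}2^{-k}J'^{*k}$. So $J$ dominates a multiple of Lebesgue measure on $b+[-1,1]^d$ for some $b$.

If $Z$ is recurrent, the support of $J$ is a closed group with nonempty interior, hence all of $\mathbb R^d$. Since $J\ge\frac14J'*J'*J$, the domination then holds on every bounded set. In that case we take $b=0$.

**Lemma 8.** *Let $(W_j)$ be a random walk whose step law $\mu$ has a nonsingular convolution power. For every stopping time $I$ and bounded Borel $\varphi\ge0$,*
$$E_x\sum_{j<I}\varphi(W_j)\le E_x\sum_{j<I}\varphi_1(W_j)+C\|\varphi\|.$$

*Proof.* Treat measures as commuting convolution operators. Write $\mu^m=\varepsilon\lambda+\mu'$, where $\lambda$ is uniform on some unit cube and $\mu'\ge0$. Then $\pi=\varepsilon\sum_{k\ge0}\mu'^k$ is a probability measure, and
$$1-\pi\lambda=\varepsilon^{-1}(1-\mu)(1+\mu+\dots+\mu^{m-1})\pi .$$
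By optional stopping, for bounded $I$, replacing $\varphi$ by $\pi\lambda\varphi$ changes the expected sum by at most $C\|\varphi\|$. The same holds for $\varphi_1$. Finally $\lambda\varphi\le\lambda\varphi_1$, because a unit cube lies in $z+[-1,1]^d$ for each of its points $z$. Monotone convergence removes the bound on $I$. ∎

Cut time into *slots* $[\tau_j,\tau_{j+1})$, with $\tau_0=0$. A slot ends at the next Poisson point, or when $Z$ first moves more than distance one from $Z_{\tau_j}$, whichever comes first. Let $\mu$ be the step law of $(Z_{\tau_j})$. The first Poisson point is one of the $\tau_j$, so $J\le\sum_j\mu^{*j}$ and Lemma 8 applies.

**Lemma 9.** *For any locally bounded Borel $f\ge0$ and any stopping time $T$, with $C$ independent of $f$,*
$$E_x\sum_{\tau_j<T}1\wedge A[\tau_j,\tau_{j+1}]\le C\,E_x\int_0^Tv_2(Z_s)\,ds+C\|v\|,\tag{3.1}$$
$$E_x\int_0^Tv_1(Z_s+b)\,ds\le C\,(1+E_xA[0,T]).\tag{3.2}$$

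*Proof.* The left side of (3.1) equals $E_x\sum_{\tau_j<T}v(Z_{\tau_j})$. Use Lemma 8 to replace $v$ by $v_1$. Throughout slot $j$ we have $v_1(Z_{\tau_j})\le v_2(Z_s)$. Each slot has mean length $E\tau>0$, and the last one overshoots $T$ by at most one in mean. This proves (3.1).

For (3.2), let $\gamma$ be the sum of two independent copies of $\mathbf e$, independent of everything else. Then
$$v_1(x+b)\le C\,Jv(x)\le C\,E_x[1\wedge A[0,\gamma]].$$
Apply the Markov property and the pathwise bound $\int_0^T1\wedge A[s,s+\gamma]\,ds\le\gamma(1+A[0,T])$. ∎

A *path from infinity* is a process $(Z_s)_{s\in\mathbb R}$, under a finite measure, with two properties. First, $|Z_s|\to\infty$ as $s\to-\infty$. Second, there are random times $s_n\downarrow-\infty$ such that each $(Z_{s_n+t})_{t\ge0}$ is a copy of the Lévy process with some initial measure.

**Lemma 10.** *Along a path from infinity the following hold almost everywhere.*

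(i) *Let $H,H'$ be increasing additive functionals, where $H'$ has bounded jumps. Suppose $E_xH[0,T]\le C(1+E_xH'[0,T])$ for all $x$ and all stopping times $T$. Then $H'(-\infty,0]<\infty$ implies $H(-\infty,0]<\infty$.*

(ii) $\displaystyle\int_{-\infty}^0v_2(Z_s)\,ds<\infty\ \Longrightarrow\ A(-\infty,0]<\infty\ \Longrightarrow\ \int_{-\infty}^0v_1(Z_s+b)\,ds<\infty.$

*Proof.* For (i), start at $s_n$ and stop when $H'$ has accumulated more than $M$. This bounds $E[H[s_n,0];\,H'(-\infty,0]\le M]$ uniformly in $n$. Let $n\to\infty$, and then $M\to\infty$. With (3.2), this also gives the second implication in (ii).

For the first implication, build slots starting from $s_n$. Let $\Sigma_n$ be the sum of $1\wedge A(\text{slot})$ over the slots that begin before time $0$. The same stopping argument, with (3.1) and Fatou's lemma, gives $\liminf\Sigma_n<\infty$ wherever the integral of $v_2$ is finite.

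Suppose $A(-\infty,0]=\infty$. Choose infinitely many disjoint negative time intervals, each with clock one, such that $Z$ moves by more than two between consecutive intervals. No slot meets two of them. So each one contained in $[s_n,0)$ contributes at least one to $\Sigma_n$, and $\Sigma_n\to\infty$. ∎

## 4. Recurrent processes: proof of Theorem 1(a) and (b)

### Step 1. An embedded lattice walk

Write $[x]=y$ for $x\in Q_y$. Let $t_0=0$, let $t_1<t_2<\cdots$ be the Poisson points, and put $Y_i=Z_{t_i}$. By Section 3, there is $\varepsilon>0$ with
$$P_x(Y_1\in dz)\ge\varepsilon1_{Q_{[x]}}(z)\,dz.$$
Mark $t_{i+1}$ with probability equal to the corresponding Radon–Nikodym derivative at $(Y_i,Y_{i+1})$. Given the past up to $t_i$, the next Poisson point is then marked with probability $\varepsilon$. If it is marked, $Y_{i+1}$ is uniform on the cell of $Y_i$.

Let $\sigma_0<\sigma_1<\cdots$ be the marked times, and put $S_k=[Z_{\sigma_k}]$. Given $S_0,\dots,S_k$, the point $Z_{\sigma_k}$ is uniform on its cell. The construction is invariant under $\mathbb Z^d$, so $S$ is a random walk. Every step has positive probability. The walk is recurrent because $Z$ spends infinite time in $Q_0$.

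For bounded $\varphi\ge0$ on $\mathbb Z^d$, fixed $z\in\mathbb Z^d$ and any stopping time $T$,
$$\begin{aligned}E_x\sum_{\sigma_k\le T}\varphi(S_k)&\le E_x\int_0^T\varphi([Z_s])\,ds,\\ E_x\int_0^T\varphi([Z_s]+z)\,ds&\le C_z\Big(E_x\sum_{\sigma_k\le T}\varphi(S_k)+\|\varphi\|\Big).\end{aligned}\tag{4.1}$$
The first inequality is Poisson compensation. The second holds for $z=0$ because each $Y_i$ is followed by a mark in the same cell with probability $\varepsilon$. For other $z$, put $\psi=\varphi([\cdot])$ and use $\psi(\cdot+z)\le C_zJ\psi$. Dynkin's formula for $J\psi$ gives $E_x\int_0^TJ\psi(Z_s)\,ds\le E_x\int_0^T\psi(Z_s)\,ds+\|\psi\|$.

### Step 2. Its Green function

Let $\chi$ be the characteristic function of a step of $S$. Then $\operatorname{Re}(1-\chi)\ge c|\xi|^2$ on $[-\pi,\pi]^d$. Abel summation of the series for $a$ gives
$$G(x,y)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\frac{(1-e^{i\xi\cdot x})(1-e^{-i\xi\cdot y})}{1-\chi(\xi)}\,d\xi .$$
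In particular,
$$ED(S_1-S_0)=2(2\pi)^{-d}\int\operatorname{Re}(1-\chi)\operatorname{Re}\frac1{1-\chi}\,d\xi\le2.\tag{4.2}$$

Start with $Y_0$ uniform on $Q_0$. Its characteristic function is $\hat u=1+O(|\xi|^2)$. Let $I\ge1$ be the index of the next mark, and let $m=E\sum_{i<I}\delta_{Y_i}$. Then $m(Q_y)=\varepsilon^{-1}P(S_1-S_0=y)$. Summing the increments of $e^{i\xi\cdot Y_i}$ up to $I$ gives
$$\hat u\,(1-\chi)=\hat m\,\frac{\Psi}{1+\Psi}.$$
On $|\xi|<1$ this implies $|\Psi|\ge c|\xi|^2$, and then $1/\Psi=\hat m/(1-\chi)+O(1)$.

Round each point to a random vertex of its lattice cube, preserving its mean. This turns $m$ into a measure $m'$ on $\mathbb Z^d$ with $\hat m'=\hat m+O(|\xi|^2)$. By (4.2), $\sum D(z)m'(z)<\infty$. Using (2.1), we obtain, uniformly in $x$ and $y$,
$$(2\pi)^{-d}g(x,y)=\sum_zm'(z)\big[G(x+z,y)-G(z,y)\big]+O(1)=\varepsilon^{-1}G(x,y)+O(1).\tag{4.3}$$
Thus $\rho\asymp D$ off the origin.

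Let $d=1$. If $EZ_1^2<\infty$, then $\Psi(\xi)\sim c\xi^2$, so $\rho(y)\asymp|y|$. Otherwise $\operatorname{Re}\Psi(\xi)/\xi^2\to\infty$ as $\xi\to0$, so $\rho(y)=o(|y|)$. Hence $S$ is one-ended in case (a) and two-ended in case (b).

In case (a), (4.3) also gives
$$p=h+O(1/\rho).\tag{4.4}$$
Replacing $p$ by $h$ changes the $j$th term of (1.2) by $O(1/r_j)$, which is summable. So (1.2) is equivalent to $\sum c_j<\infty$.

### Step 3. The Lévy path from infinity

In case (b), read "$x\to\infty$" as convergence to one chosen end. Let $\varsigma_n$ be the first marked time whose cell lies in $F_n$. We claim that for every closed ball $K$,
$$\lim_{n\to\infty}\limsup_{x\to\infty}P_x(Z\text{ visits }K\text{ during }[0,\varsigma_n])=0.\tag{4.5}$$

The laws of $\sigma_0$ are tight, uniformly in $x$. So the probability of a visit during $[0,\sigma_0]$ tends to zero.

Let $\beta(z)$ be the probability of a visit during $[\sigma_0,\sigma_1]$, given $S_0=z$. After a visit to $K$, with probability at least $c$, the process is in $Q_0$ at the next Poisson point and the following point is marked. Hence
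$$\beta(z)\le C\,P(S_1=0\text{ or }S_2=0\mid S_0=z).$$
By (4.2), $\sum D(z)\beta(z)<\infty$. The mean number of visits of $S$ to $z$ before it enters $F_n$ is at most $D(z)$. So the limsup in (4.5) is at most $\sum_{z\notin F_n}D(z)\beta(z)$, which proves the claim.

As $x\to\infty$, the law of $[Z_{\varsigma_n}]$ converges, and $Z_{\varsigma_n}$ is uniform on its cell. So the law of the marked path after $\varsigma_n$ converges in total variation. These limits are consistent in $n$.

Take their projective limit $P_\infty$. Let $s_n$ be the time corresponding to $\varsigma_n$, with $s_0=0$. Given the past up to $s_n$, the future is the marked Lévy process started at $Z_{s_n}$. The marks form the walk from infinity of Section 2.

By (4.5), the $P_\infty$-probability of visiting $K$ at or before $s_n$ tends to zero. The displacement of $Z$ in a bounded time is tight, so $s_n\to-\infty$. Thus $P_\infty$ is a path from infinity. Also by (4.5):

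$(*)$ *As $x\to\infty$, the hitting distribution of $K$ under $P_x$ converges in total variation to its hitting distribution under $P_\infty$.*

We have $w([x])\le v_1(x)$ and $v_2(x)\le\sum_{|z|_\infty\le3}w([x]+z)$. Lemma 10, whose proof applies unchanged to marked paths, together with (4.1) gives
$$A(-\infty,0]<\infty\iff\sum_yw(y)\ell_y<\infty\qquad P_\infty\text{-a.s.}\tag{4.6}$$

### Step 4. Existence and uniqueness

Suppose $A(-\infty,0]<\infty$ almost surely. Put
$$X_t=Z_{\gamma_t},\qquad \gamma_t=\inf\{s:A(-\infty,s]>t\}.\tag{4.7}$$
Then $|X_t|\to\infty$ as $t\downarrow0$. On $\{A(-\infty,s_n]<t\}$, the Markov property at $t$ follows from the strong Markov property of the path after $s_n$. These events increase to an event of probability one. So $X$ can start from infinity.

Conversely, let $N$ be an entrance measure. Recurrence gives $\zeta=\infty$, so $N$ is finite. Normalise it to be a probability. The times $T_n$ are finite and positive, and they decrease to zero. The Markov property gives
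$$N(X_{T_n}\in\cdot)=\lim_{t\downarrow0}\int N(X_t\in dx)\,P_x(X_{T_n}\in\cdot).$$

In case (a), $(*)$ identifies this with the hitting distribution under $P_\infty$. Therefore $T_1-T_n$ has the law of the $P_\infty$-clock between the first visits to the balls of radii $n$ and $1$. Since $T_1-T_n\le T_1<\infty$, the clock $A(-\infty,0]$ is $P_\infty$-almost surely finite. The laws of the paths after $T_n$ determine $N$, because $T_n\downarrow0$. So $N$ is the law of (4.7).

In case (b), choose a sequence $t\downarrow0$ along which $N(X_t>0)$ converges, say to $\lambda$. The same argument applies with $\lambda P_{+\infty}+(1-\lambda)P_{-\infty}$ in place of $P_\infty$.

Theorem 4 and (4.6) now give Theorem 1(a) and (b). ∎

## 5. Transient processes: proof of Theorems 2 and 1(c)

Let $U=E_0\int_0^\infty1\{Z_s\in\cdot\}\,ds$ and $U\varphi(x)=\int\varphi(x+z)U(dz)$. Call $d=1$, $E|Z_1|<\infty$ the *drift case*. We use two classical results.

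- **Renewal theorem** [PS]. Outside the drift case, $U(x+K)\to0$ as $|x|\to\infty$, for every compact $K$.
- **Deny's theorem** [De]. Let $\mu$ be a probability measure whose support generates $\mathbb R^d$ as a closed group. Every positive Radon solution of $\nu*\mu=\nu$ has density $\int e^{\theta\cdot x}\lambda(d\theta)$, for a unique measure $\lambda$ on $\{\theta:\int e^{-\theta\cdot z}\mu(dz)=1\}$.

### Step 1. Construction of $N^\theta$

For $\theta\in\Theta$, let $P^\theta$ be the Esscher transform of $P_0$ with density process $e^{-\theta\cdot Z_t}$. Define a measure $M^\theta$ on two-sided càdlàg paths as follows. Give $Z_0$ the measure $e^{\theta\cdot x}dx$. Use the increments of $Z$ forwards in time. Independently, use those of $-Z$ under $P^\theta$ backwards in time.

These two semigroups are dual with respect to $e^{\theta\cdot x}dx$, so $M^\theta$ is stationary. Paths tend to infinity in both time directions. If $\theta\ne0$, the exponential martingales show that $\theta\cdot Z_s\to+\infty$ in both directions.

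Let $T$ be a finite time that decreases by $s$ when the path is shifted by $s$. An example is the first entrance into the smallest ball $\{|x|\le n\}$, $n\in\mathbb N$, that the path visits. Put $\widehat M^\theta=M^\theta(\,\cdot\,;T\in[0,1))$.

For a functional $H\ge0$, let $H_s$ be its value on the path shifted by $s$. Stationarity and Fubini's theorem give
$$\widehat M^\theta\Big(\int_{\mathbb R}H_s\,ds\Big)=M^\theta(H).\tag{5.1}$$
In particular, the restriction of $\widehat M^\theta$ to shift-invariant events does not depend on $T$.

Suppose $A(-\infty,0]<\infty$ almost everywhere. Let $N^\theta$ be the image of $\widehat M^\theta$ under (4.7), so that $\zeta=A(\mathbb R)$. By (5.1),
$$N^\theta(F;\zeta>t)=M^\theta(F(X);\gamma_t\in[0,1)).$$
Since $\gamma_t$ is a stopping time, $N^\theta$ is Markov with the semigroup of $X$. So it is an entrance measure provided that
$$A(-\infty,0]<\infty\ \ M^\theta\text{-a.e.},\qquad \Gamma_\theta:=\widehat M^\theta(1\wedge A(\mathbb R))<\infty.\tag{5.2}$$
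Nonzero mixtures of such measures with $\int\Gamma_\theta\,\lambda(d\theta)<\infty$ are entrance measures too.

### Step 2. There are no other entrance measures

Let $N$ be an entrance measure, and put $\eta_t=N(X_t\in\cdot\,;t<\zeta)$. For a closed ball $K$ we have $\inf_{x\in K}E_x(1\wedge\zeta)>0$. Hence $N(X\text{ hits }K)<\infty$. It follows that
$$\nu(\varphi)=N\int_0^\zeta(R\varphi)(X_t)\,dt$$
defines a Radon measure. It is the increasing limit of $\eta_t*U$ as $t\downarrow0$.

Let $\mu$ and $\kappa$ be the step law and the mean occupation measure of one slot. Then $U=\kappa+U*\mu$, and $\kappa$ has bounded support. By dominated convergence on $\{X\text{ hits }K\}$, we have $\eta_t(K)\to0$ as $t\downarrow0$. Thus $\nu=\nu*\mu$, and Deny's theorem provides a measure $\lambda$.

This measure is carried by $\Theta$. Indeed, suppose $E_0e^{-\theta\cdot Z_\tau}=1$. A jump larger than two ends a slot, so the Lévy measure integrates $e^{-\theta\cdot z}$ at infinity. Hence $E_0e^{-\theta\cdot Z_t}=e^{t\psi}$ for some real $\psi$. By the Esscher change of measure, $e^{\psi\tau}$ has mean one under the tilted law, so $\psi=0$.

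Let $V_q$ be the resolvent of $X$, and put $\eta^q=\int_0^\infty e^{-qt}\eta_t\,dt$. Since $f\nu=\int_0^\infty\eta_t\,dt$, the Markov property gives
$$\eta^q=f\nu-q(f\nu)V_q.$$
For $m_\theta=f(x)e^{\theta\cdot x}dx$, stationarity gives
$$q\,m_\theta V_q\varphi=M^\theta\Big[(f\varphi)(Z_0)\int_0^\infty qf(Z_{-s})e^{-qA[-s,0]}ds\Big]=M^\theta\big[(f\varphi)(Z_0)(1-e^{-qA(-\infty,0]})\big].$$
Therefore
$$\eta^q(\varphi)=\int M^\theta\big[(f\varphi)(Z_0)\,e^{-qA(-\infty,0]}\big]\,\lambda(d\theta).\tag{5.3}$$

As $q\downarrow0$, the left side increases to $\int m_\theta(\varphi)\,\lambda(d\theta)$. Taking compactly supported $\varphi$, we see that the first condition in (5.2) holds for $\lambda$-almost every $\theta$. By (5.1), the integrand in (5.3) then equals $N^\theta\int_0^\zeta e^{-qt}\varphi(X_t)\,dt$. Taking $q=1$ and $\varphi=1$ gives $\int\Gamma_\theta\,\lambda(d\theta)<\infty$.

Laplace inversion and the Markov property now give $N=\int N^\theta\lambda(d\theta)$. The measure $\lambda$ is unique because $N$ determines $\nu$.

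### Step 3. Condition (5.2) is admissibility

Put $u(x)=E_x[1\wedge A[0,1]]$. Subadditivity of $s\mapsto1\wedge s$ gives
$$v(x)\le\sum_{k\ge0}E_x[u(Z_k);\tau>k],\qquad u(x)\le E_x\sum_{\tau_j<1}v(Z_{\tau_j}).$$
Integrate both against $e^{\theta\cdot x}dx$. In the first, use $|Z_k-x|\le1$ on $\{\tau>k\}$. In the second, use
$$E_0\sum_{\tau_j<1}e^{-\theta\cdot Z_{\tau_j}}=E^\theta\#\{j:\tau_j<1\}<\infty.$$
So (1.3) is equivalent to $\int e^{\theta\cdot x}u(x)\,dx<\infty$.

*Sufficiency.* By (5.1), this integral equals $\widehat M^\theta\int1\wedge A[s,s+1]\,ds$. The inner integral is at least $1\wedge A(\mathbb R)$, and it is infinite if $A(\mathbb R)=\infty$. So (1.3) implies (5.2).

*Necessity for $\theta\ne0$.* Let
$$H=(1\wedge A[0,1])\,1\{\theta\cdot Z_{-k}>\theta\cdot Z_0\text{ and }\theta\cdot Z_{1+k}>\theta\cdot Z_1\text{ for all integers }k\ge1\}.$$
The two conditions have positive probability. They are independent of each other and of the path on $[0,1]$. So $M^\theta(H)=c\int e^{\theta\cdot x}u(x)\,dx$.

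For an integer $k\ge2$, the values $H_s$ and $H_{s+k}$ cannot both be positive. Otherwise each of $\theta\cdot Z_{s+1}$ and $\theta\cdot Z_{s+k}$ would exceed the other. Hence $\int H_s\,ds\le2(1\wedge A(\mathbb R))$, and $c\int e^{\theta\cdot x}u\le2\Gamma_\theta$.

*Necessity for $\theta=0$, outside the drift case.* Under any measure, Cauchy–Schwarz gives, for $\xi\ge0$,
$$(E\xi)^2\le E(1\wedge\xi)\,E(\xi+\xi^2).\tag{5.4}$$
For a bounded set $F$, take $H=1_F(Z_0)(1\wedge A[0,1])$ and $\xi=\int H_s\,ds\le A(\mathbb R)$. By (5.1) and the Markov property at time one,
$$\widehat M^0\xi=\int_Fu,\qquad \widehat M^0\xi^2=2M^0\Big(H\int_0^\infty H_s\,ds\Big)\le2\big(1+\|U(u1_F)\|\big)\int_Fu .$$
Lemma 8 with step law $J$, followed by the renewal theorem, gives for each $\delta>0$
$$\|U(u1_F)\|\le C+\|U((u1_F)_1)\|\le C_\delta+\delta\int_Fu .$$
Now (5.4) yields $\int_Fu\le\Gamma_0(3+2C_\delta+2\delta\int_Fu)$. Choosing $\delta$ small bounds $\int_Fu$ uniformly in $F$.

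*The drift case with $\theta=0$.* We may assume the drift is negative. Take $T$ to be the first passage time below zero. Then the mass of $\widehat M^0$ is at most $E_0[-\inf_{0\le s\le1}Z_s]<\infty$, so $\Gamma_0<\infty$. With $s_n$ the first passage time below $n$, this measure is a path from infinity.

By (5.1), its mean occupation measure is Lebesgue measure. So Lemma 10 shows that $\int_0^\infty v<\infty$ implies (5.2).

Conversely, assume (5.2), and let $L_y$ be the total time spent in $Q_y$. By Lemma 10,
$$\Sigma=\sum_{y>0}L_y\int_{Q_y+b}v<\infty\quad\text{a.e.}$$
By translation invariance the $L_y$ have the same distribution, with mean one. Choose $\delta>0$ with $\widehat M^0(L_y>\delta)>2\delta$, and then $m$ with $\widehat M^0(\Sigma>m)<\delta$. Then
$$\infty>\widehat M^0(\Sigma;\Sigma\le m)\ge\delta^2\sum_{y>0}\int_{Q_y+b}v.$$
This completes the proof of Theorem 2.

### Step 4. Finite entrance measures

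Outside the drift case, the renewal theorem gives $P_x(Z\text{ hits }K)\to0$ as $|x|\to\infty$. A finite entrance measure would then give zero mass to hitting any ball, which is impossible.

In the drift case, $N^0$ is finite whenever it exists. For $\theta\neq0$, translation by $z$ multiplies $\widehat M^\theta$ on shift-invariant events by $e^{-\theta z}$, while preserving its total mass. That mass is therefore infinite. Theorem 1(c) now follows from Theorem 2. ∎

## 6. Simpler forms of the test, and an example

### Replacing $w$ by the speed measure

Put $m(y)=\int_{Q_y}f$. Let $A^y$ be the clock of $f1_{Q_y}$ over one slot. Then $\int E_xA^y\,dx=m(y)E\tau$, and only points $x$ within a bounded distance of $y$ contribute. The Markov property gives
$$E_x(A^y)^2\le2\|J(f1_{Q_y})\|\,E_xA^y.$$
The norm is at most $C$ if $\inf R>0$, and at most $Cm(y)$ if $J$ has a bounded density.

In either case, (5.4) bounds $1\wedge m(y)$ by a constant times a sum of $w$ over nearby cells. The reverse bound follows from $v\le1\wedge E_xA[0,\tau]$. Such a change of weights does not affect the integral tests. By (4.1) and Lemma 10, it does not affect the finiteness of $\sum w\ell$. By Theorem 4, it therefore does not affect (1.2).

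### Proof of Corollary 3

The condition $\sum\rho w<\infty$ always implies (1.2). Conversely, (1.2) implies $\sum_{p>t}\rho w<\infty$ for each $t\in(0,1)$. This settles the first alternative. For the second, use the weights $m(y)\asymp m(-y)$. By (4.4), $p(y)+p(-y)\to1$, so the sum over $\{p>1/3\}$ controls the whole sum.

Suppose that $\sum\rho w<\infty$ and $v\to0$. Apply (3.1) and (4.1) to $f1_{\{|x|>n\}}$, stopping at the first marked time in $Q_0$. For large $n$ this gives
$$\sup_xE_x(1\wedge T_n)\le C\sum_{|y|>n-3}\rho(y)w(y)+C\sup_{|x|>n-1}v(x)\longrightarrow0 .$$

Conversely, suppose infinity is an instantaneous entrance boundary. For $|x|>n+1$ we have $A[0,\tau]\le T_n$, so $v\to0$. Let $k>n$. By $(*)$, the $P_\infty$-clock between the first visits to the balls of radii $k$ and $n$ exceeds one with probability at most $\limsup_{|x|\to\infty}P_x(T_n>1)$. Let $k\to\infty$ and then $n\to\infty$. This gives $A(-\infty,0]<\infty$ almost surely, so $X$ can start from infinity. ∎

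### A process with no integral test

Fix $1<\alpha<\alpha'<2$, and take $d=1$ and
$$\Psi(\xi)=-(-i\xi)^\alpha-\int_\alpha^{\alpha'}(i\xi)^s\,ds .$$
This is a spectrally positive stable process plus an independent centred process with slightly lighter negative jumps. It is recurrent, and $J$ has a bounded density.

For constant $\varepsilon\ge0$, the classical formula for the stable potential kernel reads
$$\int_{\mathbb R}\frac{1-e^{-i\xi y}}{-(-i\xi)^\alpha-\varepsilon(i\xi)^\alpha}\,d\xi=c_\varepsilon|y|^{\alpha-1}\big(1_{y>0}+\varepsilon1_{y<0}\big),$$
where $c_\varepsilon>0$ is smooth in $\varepsilon$. In our exponent, $\varepsilon$ is replaced by a function asymptotic to $1/\log(1/|\xi|)$ as $\xi\to0$. Subtract the formula for $\varepsilon=0$, substitute $\xi=\eta/|y|$, and use dominated convergence. This gives $\rho(y)\sim c|y|^{\alpha-1}$, and
$$p(y)\to1\quad(y\to+\infty),\qquad p(y)\sim\frac1{\log|y|}\quad(y\to-\infty).$$

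Put $I_j^\pm=2^{j(\alpha-1)}\int_{2^j}^{2^{j+1}}dx/R(\pm x)$. By Theorem 1, $X$ can start from infinity if and only if
$$\sum_{j\ge1}\min\{1,I_j^+\}+\sum_{j\ge1}\frac1j\min\{1,I_j^-\}<\infty .$$
For example, if $R(x)\asymp|x|^\alpha(\log|x|)^{\beta_\pm}$ as $x\to\pm\infty$, the condition is $\beta_+>1$ and $\beta_->0$.

No measure $\mu$ makes this criterion equivalent to $\int d\mu/R<\infty$ for all $R$. Indeed, $R$ can be made arbitrarily small on any family of negative dyadic shells with $\sum1/j<\infty$ without destroying entrance. This would force $\mu$ to vanish near $-\infty$. But the condition $\beta_->0$ shows that the behaviour of $R$ near $-\infty$ matters.
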